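\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\a{\alpha}
\def\la{\lambda}
\def\La{\Lambda}
\def\G{\widetilde{G}}
\def\T{\widetilde{T}}
\def\M{\widetilde{M}}
\def\HH{\mathcal{H}}
\def\X{\mathcal{X}}
\def\FF{\mathcal{F}}
\def\pp{\mathfrak{p}}
\def\p{\varpi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}

\title[The Satake isomorphism for metaplectic groups]{The Satake Isomorphism for Metaplectic Groups in Arbitrary Residue Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

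\begin{abstract}
Let $\G$ be an $n$-fold metaplectic cover of a split reductive group over a non-archimedean local field, with no condition relating $n$ to the residue characteristic. We give a type for every block of genuine principal series representations and determine its Hecke algebra. For the unramified blocks we obtain a Satake isomorphism and an isomorphism with the Iwahori Hecke algebra of a linear group, as conjectured by Karasiewicz and Takeda. For a general block the Hecke algebra involves a 2-cocycle. We identify this cocycle and show that it can be non-trivial.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field containing $n$ distinct $n$-th roots of unity, with ring of integers $O$ and residue field of order $q$ and characteristic $p$. Let $G$ be a split connected reductive group over $F$, and consider a metaplectic extension
\[
1\rightarrow\mu_n\rightarrow\G\rightarrow G\rightarrow 1,
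\]
for instance any of those of Brylinski and Deligne \cite{bd}. Working with $2n\mid q-1$ and a splitting over $G(O)$, McNamara \cite{mc} proved that the spherical Hecke algebra of $\G$ is isomorphic to $\C[\La]^W$, where $\La$ is a sublattice of the cocharacter lattice. He used this to define a dual group $\G^\vee$, and gave a presentation of the Iwahori Hecke algebra. Our purpose is to prove these theorems with no restriction on $n$. When $p$ divides $n$, the cover is called wild. In general it then splits neither over $G(O)$ nor over an Iwahori subgroup, and the inverse image $\T_0$ of the maximal compact subgroup of a split torus is not abelian.

The tame case has been treated by Savin \cite{savin}, Li \cite{li} and Gan and Gao \cite{gg}, and its other principal series blocks by Wang \cite{wang}. In the wild case, the results known to us concern double covers: see Loke and Savin \cite{ls}, Takeda and Wood \cite{tw} and Karasiewicz \cite{kar}. The closest work is that of Karasiewicz and Takeda \cite{kt,kt2}. For covers of any degree, they attach a representation of an Iwahori subgroup to certain representations of $\T_0$. They conjecture that (P1) it is a type, (P2) its Hecke algebra is the Iwahori Hecke algebra of the split group $G'$ with dual group $\G^\vee$, and (P3) it extends to a hyperspecial subgroup, with minimal depth. They prove (P1) and (P3) for double covers of simply laced, simply connected groups, and (P2) and a Satake isomorphism for those of types $A_r$, $D_{2r+1}$, $E_6$ and $E_7$.

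We start from an arbitrary irreducible genuine representation $\tau$ of $\T_0$, and the representation $\rho$ of an Iwahori subgroup obtained from it by the same construction. Theorem \ref{type} says that $\rho$ is a type. Theorem \ref{iwahori} says that its Hecke algebra is
\[
\HH(W_\tau^0,q)\rtimes\C[\Omega]_\tau .
\]
Here $W^0_\tau$ is an explicit affine Weyl group, every parameter is equal to $q$, and $\C[\Omega]_\tau$ is a group algebra twisted by the obstruction to extending $\tau$ to a subgroup of the normaliser of the torus.

We call $\tau$ unramified if every root of $G$ contributes to $W_\tau^0$. Proposition \ref{exist} says exactly when such a $\tau$ exists; it always does if the derived group of $G$ is simply connected. For unramified $\tau$, the Hecke algebra of $\rho$ is the Iwahori Hecke algebra of $G'$ (Theorem \ref{shimura}). Moreover $\rho$ has a unique extension $\sigma$ to the inverse image of a hyperspecial subgroup, and the Satake map is an isomorphism
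\[
\HH(\G,\sigma)\cong\C[\La]^W
\]
(Theorem \ref{satake}). This proves (P1), (P2) and the existence of the extension in (P3) in general. It contains McNamara's isomorphism as the case in which $\sigma$ is trivial on a lift of $G(O)$.

For split linear groups, under restrictions on $p$, Roche \cite{roche} found no cocycle in any principal series block, and one might hope for the same here. This is false. Theorem \ref{example} gives a non-trivial cocycle for the $p$-fold cover of $SL_{p^2}$. (For linear groups a principal series block with a non-trivial cocycle is exhibited in \cite{afo}.)

Several of our tools are borrowed. The construction of $\rho$ is the parahoric induction of Dat \cite{dat}, as developed by Crisp, Meir and Onn \cite{cmo}. The analysis of a Hecke algebra one wall at a time follows Morris \cite{morris} and Adler, Fintzen, Mishra and Ohara \cite{afmo}. For linear groups, types have recently been constructed for all $p$ by Nie \cite{nie1} and by Yu and Yu \cite{yy}, and Nie \cite{nie2} shows that the Hecke algebras of his types are twisted affine Hecke algebras. Lemma \ref{indep} and the passage to the Jacquet module in Theorem \ref{type} have direct counterparts in his work. The main new ingredient is the rank one calculation of Section \ref{rankone}. It finds the walls that contribute, and shows that wild ramification enters the quadratic relation through two factors which cancel.

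We treat only split groups. We prove a minimality property of $\sigma$ for all covers (Proposition \ref{level}), but deduce the depth assertion in (P3) only for simply connected $G$ and $q>3$.

\section{Preliminaries}

Let $\pp=\p O$ be the maximal ideal, $v$ the valuation and $|\cdot|$ the normalised absolute value. Integrals over subsets of $F$ use the additive Haar measure giving $O$ volume 1. We fix an embedding $\mu_n\subset\C^\times$. Representations are complex and smooth, and those of subgroups containing $\mu_n$ are genuine, meaning that $\mu_n$ acts through this embedding.

Let $(\cdot,\cdot)$ be the $n$-th Hilbert symbol \cite[Chapter XIV]{serre}. For $m\mid n$ put
\[
R_m=\{r\in O^\times : (r,u)^{n/m}=1\text{ for all }u\in O^\times\}.
\]

\begin{lemma}\label{hilbert}
The map $r\mapsto(\p,r)^{n/m}$ induces an isomorphism $R_m/O^{\times m}\cong\mu_m$, and $[O^\times:R_m]=|m|^{-1}$.
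\end{lemma}

\begin{proof}
The pairing $(\cdot,\cdot)^{n/m}$ is perfect on $F^\times/F^{\times m}$. So the annihilator of $O^\times$ is dual to the cyclic group $F^\times/O^\times F^{\times m}$, which has order $m$ and is generated by $\p$. If $x$ is in this annihilator, then $F(x^{1/m})/F$ is unramified, so $m\mid v(x)$. Hence the annihilator is $R_m/O^{\times m}$. Finally $[O^\times:O^{\times m}]=m/|m|$.
\end{proof}

Fix a split maximal torus $T$, with normaliser $M$, cocharacter lattice $Y$, roots $\Phi$ and Weyl group $W$, and fix a Chevalley system of root homomorphisms over $O$. A tilde denotes an inverse image in $\G$, and $\T_0$ is the inverse image of $T(O)$. Root subgroups and unipotent radicals lift canonically to $\G$, compatibly with conjugation \cite[Appendix I]{mw}, and we identify them with their lifts. We thus have elements $x_\a(t)$ of $\G$, and we put
\[
w_\a(t)=x_\a(t)x_{-\a}(-t^{-1})x_\a(t),\qquad h_\a(t)=w_\a(t)w_\a(1)^{-1}.
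\]
Then $w_\a(t)^{-1}=w_\a(-t)$, and conjugating $w_\a(t)$ by itself gives $w_\a(t)=w_{-\a}(-t^{-1})$.

All that we assume of the topological central extension $\G$ is the following. There is a $W$-invariant symmetric bilinear form $B\colon Y\times Y\to\Z$, with $Q(\a)=B(\a^\vee,\a^\vee)/2\in\Z$ for $\a\in\Phi$, such that
\begin{equation}\label{axioms}
h_\a(s)h_\a(t)=(s,t)^{Q(\a)}h_\a(st),\qquad [s^\la,t^\mu]=(s,t)^{B(\la,\mu)}
\end{equation}
for $s,t\in F^\times$ and $\la,\mu\in Y$. Here $s^\la$ denotes any lift of $\la(s)$. With a suitable sign convention for the symbol, this holds for all Brylinski--Deligne covers \cite{bd,gg} and for the covers of \cite[\S3]{mc}. Put
\[
n_\a=\frac{n}{\gcd(n,Q(\a))},\qquad \La=\{\la\in Y: B(\la,Y)\subset n\Z\}.
\]
Invariance under $W$ gives $B(\a^\vee,\la)=Q(\a)\langle\a,\la\rangle$. Let $G'$ be the split group over $F$ with cocharacter lattice $\La$, coroots $n_\a\a^\vee$ and roots $\a/n_\a$. Its Langlands dual is the group $\G^\vee$ of \cite[\S11]{mc}.

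An affine root is a function $a=\a+k$ on $Y\otimes\R$, with $\a\in\Phi$ and $k\in\Z$. Its zero set is a wall, with reflection $s_a$. Put $x_a(t)=x_\a(\p^kt)$ and $U_a=x_a(O)$, and define $w_a(t)$ and $h_a(t)$ from $x_{\pm a}$ by the formulae above. Then
\begin{equation}\label{shift}
h_a(t)=(\p^k,t)^{Q(\a)}h_\a(t),
\end{equation}
so $h_a$ also satisfies the first relation in \eqref{axioms}. The group $W_e=\M/\T_0=Y\rtimes W$ acts on $Y\otimes\R$ in such a way that $gU_ag^{-1}=U_{ga}$.

The letter $C$ will denote an alcove and $D$ a Weyl chamber. Let $U_D$ be the unipotent group whose roots are positive on $D$. Let $I_C$ be generated by $\T_0$ and the $U_a$ with $a>0$ on $C$; it is the inverse image of an Iwahori subgroup. Put $U_{C,D}=I_C\cap U_D$. We use the following standard facts.
\begin{itemize}
\item $I_C=U_{C,D}\T_0U_{C,-D}$ with uniqueness of expression, and $I_C\cap I_{C'}$ has a similar factorisation. The group $U_{C,D}$ is the product of its root subgroups in any order.
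\item $\G$ is the disjoint union of the sets $I_{C'}wI_C$ for $w\in W_e$.
\item $I_{C''}I_{C'}I_C=I_{C''}I_C$ if no wall separates $C'$ from both $C$ and $C''$.
\end{itemize}

We compute in the convolution algebra of compactly supported measures on $\G$, with the involution $*$ that is conjugate linear and sends $g$ to $g^{-1}$. The smooth measures form an ideal $\HH$. For a compact subgroup $J$ we write $e_J$ for its probability Haar measure, and for an irreducible representation $\pi$ of $J$ we write $e_\pi$ for the isotypic projector. We abbreviate $u_a=e_{U_a}$ and $e_{C,D}=e_{U_{C,D}}$. If $J=J_1J_2$ for compact subgroups $J_1$ and $J_2$, then $e_J=e_{J_1}e_{J_2}$. Consequently
\begin{equation}\label{between}
e_{C,D''}e_{C,D'}e_{C,D}=e_{C,D''}e_{C,D}
\end{equation}
whenever $D'$ lies on a minimal gallery from $D$ to $D''$.

\section{Representations of the torus and of an Iwahori subgroup}

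From now on $\tau$ is an irreducible genuine representation of $\T_0$, and $W_\tau$ is the stabiliser of its isomorphism class in $W_e$. Let $Z$ be the centre of $\T$.

\begin{lemma}\label{lattice}
We have $W_\tau\cap Y=\La=Z\T_0/\T_0$.
\end{lemma}

\begin{proof}
By \eqref{axioms}, $\p^\la\in Z$ for $\la\in\La$, and $Z$ certainly stabilises $\tau$. For $r\in R_n$ and $\mu\in Y$, the element $r^\mu$ is central in $\T_0$, and conjugation by $\p^\la$ multiplies it by $(\p,r)^{B(\la,\mu)}$. So if $\la\in W_\tau$, then $\la\in\La$ by Lemma \ref{hilbert}.
\end{proof}

Let $\X_\tau$ be the set of characters of $Z$ that agree with the central character of $\tau$ on $Z\cap\T_0$. It is a torsor under $\Hom(\La,\C^\times)$. By Clifford theory, the irreducible representations of $\T$ containing $\tau$ are the $i(\chi)=\Ind_{Z\T_0}^{\T}\chi\tau$ for $\chi\in\X_\tau$. We write $I(\chi)$ for the normalised induction of $i(\chi)$ from $\T U_D$ to $\G$.

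For $w\in W_e$, consider the measures $m$ on the coset $w\T_0$ that commute with $\T_0$ and satisfy $m=me_\tau$. By Schur's lemma they form a line if $w\in W_\tau$, and are zero otherwise. For $w\in W_\tau$ we choose $m_w$ in this line with $m_w^*m_w=m_wm_w^*=e_\tau$. For a subgroup $\Omega\subset W_\tau$, the space
\[
\C[\Omega]_\tau=\bigoplus_{w\in\Omega}\C m_w
\]
is a twisted group algebra. Its modules correspond to the $\tau$-isotypic representations of the inverse image of $\Omega$ in $\M$. In particular it has a one-dimensional module, or equivalently its cocycle is trivial, if and only if $\tau$ extends to this inverse image.

The next lemma comes from \cite{dat,cmo}. We include a proof, as we shall use its details.

\begin{lemma}\label{lift}
Let $J$ be a profinite group with closed subgroups $U$, $L$, $\bar U$, such that $L$ normalises $U$ and $\bar U$ and multiplication $U\times L\times\bar U\to J$ is bijective. For irreducible representations $\eta,\eta'$ of $L$,
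\begin{equation}\label{onehom}
\dim\Hom_J(\Ind_{L\bar U}^J\eta,\Ind_{LU}^J\eta')=\delta_{\eta\eta'}.
\end{equation}
For each $\eta$ there is a unique irreducible representation $\pi$ of $J$ with $\pi^U\cong\eta\cong\pi^{\bar U}$, called the lift of $\eta$. Every irreducible $\pi$ for which $\pi^U$ and $\pi^{\bar U}$ are non-zero is a lift, and then $e_U\colon\pi^{\bar U}\to\pi^U$ is an isomorphism.
\end{lemma}

\begin{proof}
The $\bar U$-fixed vectors of $\Ind_{LU}^J\eta'$ are the functions $\phi_y(ul\bar u)=\eta'(l)y$, and they form a copy of $\eta'$. Frobenius reciprocity gives \eqref{onehom}. In terms of multiplicities, this says that $\sum_\pi[\pi^{\bar U}:\eta][\pi^U:\eta']=\delta_{\eta\eta'}$, which implies all the assertions but the last. For that, note that $\phi_y$ lies in the lift of $\eta'$, and $(e_U\phi_y)(1)=y$.
\end{proof}

Suppose that $\a$ is simple for $D$, and let $a$ be the least affine root of gradient $\a$ that is positive on $C$. Put $D'=s_\a D$, $N=U_{C,D}\cap U_{C,D'}$ and $\bar N=U_{C,-D}\cap U_{C,-D'}$. Then
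\begin{equation}\label{levi}
U_{C,D}=U_aN,\qquad U_{C,-D}=U_{1-a}\bar N,\qquad I_C=NL\bar N,
\end{equation}
where the group $L=U_a\T_0U_{1-a}$ normalises $N$ and $\bar N$.

\begin{lemma}\label{indep}
The lift $\rho_C$ of $\tau$ for the factorisation $I_C=U_{C,D}\T_0U_{C,-D}$ is independent of $D$.
\end{lemma}

\begin{proof}
It suffices to compare $D$ with $D'$ as above. Let $\rho$ be the lift for $D$. Both $\rho^N$ and $\rho^{\bar N}$ are non-zero, so they are isomorphic as representations of $L$ by Lemma \ref{lift}. Taking $U_{1-a}$-invariants gives $\rho^{U_{C,D'}}\cong\rho^{U_{C,-D}}\cong\tau$. Taking $U_a$-invariants gives $\rho^{U_{C,-D'}}\cong\tau$.
\end{proof}

For a pair $\xi=(C,D)$, we define the self-adjoint idempotent $E_\xi=e_{\rho_C}e_{C,D}\in\HH$. It commutes with $\T_0$, and $m_wE_\xi=E_{w\xi}m_w$ for $w\in W_\tau$. By Lemma \ref{lift}, the measure $e_{C,D}e_{C,-D}e_\tau$ kills every irreducible representation of $I_C$ other than $\rho_C$, and for every representation $V$ of $\G$,
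\begin{equation}\label{image}
E_\xi V=e_{C,D}e_{C,-D}e_\tau V.
\end{equation}

\section{A rank one calculation}\label{rankone}

In this section $a=\a+k$ is an affine root, $m=n_\a$, $Q=Q(\a)$ and $R=R_m$. The pairing $(\cdot,\cdot)^Q$ is a power of $(\cdot,\cdot)^{n/m}$ with exponent prime to $m$. By \eqref{axioms}, $h_a$ restricts to a homomorphism from $R$ to the centre of $\T_0$. So $h_a(r)$ acts on $\tau$ by a character $\chi_a(r)$ of $R$. Define
\[
\Gamma_a=\int_{O^\times}w_a(t)\,dt .
\]
Changes of variable show that $\Gamma_a^*=\Gamma_a=\Gamma_{-a}$, and that $g\Gamma_ag^{-1}=\Gamma_{ga}$ for $g\in\M$. In particular $\Gamma_a$ commutes with $\T_0$.

\begin{lemma}\label{gauss}
If $\chi_a\neq1$, then $\Gamma_ae_\tau=0$. If $\chi_a=1$, then
\[
(\Gamma_ae_\tau)^2=(1-q^{-1})^2|n_\a|\,e_\tau .
\]
\end{lemma}

\begin{proof}
We have $w_a(rt)w_a(t)^{-1}=h_a(rt)h_a(t)^{-1}=(t,r)^Qh_a(r)$. Hence
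\[
\Gamma_a\Gamma_a^*e_\tau=\int_{O^\times}\int_{O^\times}(t,r)^Qh_a(r)e_\tau\,dt\,dr=(1-q^{-1})\int_R\chi_a(r)\,dr\cdot e_\tau .
\]
By Lemma \ref{hilbert}, $R$ has volume $(1-q^{-1})|m|$. A self-adjoint measure with square zero acts by zero in every unitary representation, and so vanishes.
\end{proof}

We call the wall of $a$ \emph{relevant} if $\chi_a=1$. By Lemma \ref{gauss}, this depends only on the wall, the set of relevant walls is stable under $W_\tau$, and reflections in relevant walls lie in $W_\tau$. Put
\[
\Phi_\tau=\{\a\in\Phi : h_\a(t^{n_\a})\text{ acts trivially on }\tau\text{ for all }t\in O^\times\}.
\]
By \eqref{shift} and Lemma \ref{hilbert}, for each $\a\in\Phi_\tau$ there is a class $k_\a\in\Z/n_\a\Z$ such that
\begin{equation}\label{walls}
\chi_{\a+k}=1\quad\Longleftrightarrow\quad\a\in\Phi_\tau\ \text{ and }\ k\equiv k_\a\pmod{n_\a}.
\end{equation}
In particular $\Phi_\tau$ is stable under its own reflections.

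Let $f_\a$ be the least integer $f\geq1$ such that $t\mapsto\chi_\a(t^{n_\a})$ is trivial on $1+\pp^f$, and put $\beta_\a=|n_\a|q^{1-f_\a}$. Thus $\beta_\a=|n_\a|$ for $\a\in\Phi_\tau$.

\begin{lemma}\label{beta}
We have $u_au_{1-a}u_au_{1-a}e_\tau=\beta_\a u_au_{1-a}e_\tau$. In the situation of \eqref{levi}, with $\xi=(C,D)$, we have $E_\xi u_{1-a}E_\xi=\beta_\a E_\xi$.
\end{lemma}

\begin{proof}
Suppose that $y$ and $r=1+sy$ are non-zero. The two expressions for $w_a$ give
\begin{align}
x_{-a}(y)&=x_a(1/y)w_a(-1/y)x_a(1/y),\label{bruhat}\\
x_a(r/y)&=x_{-a}(y/r)w_a(r/y)x_{-a}(y/r).\notag
\end{align}
Also $w_a(-1/y)w_a(r/y)=h_a(-1/y)h_a(-r/y)^{-1}=(y,r)^Qh_a(r^{-1})$. Since $1/y+s=r/y$, we obtain
\begin{equation}\label{swap}
x_{-a}(y)x_a(s)=x_a(s/r)\cdot(y,r)^Qh_a(r^{-1})\cdot x_{-a}(y/r).
\end{equation}
So the left side of the first assertion is $u_abu_{1-a}$, where
\[
b=q\int_{\pp}\int_O(y,r)^Qh_a(r^{-1})e_\tau\,ds\,dy .
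\]
When $v(y)=j$, the variable $r$ runs over $1+\pp^j$, and $ds=q^jdr$. For fixed $r$, the integral of $(y,r)^Q$ over $v(y)=j$ is $(1-q^{-1})q^{-j}(\p,r)^{jQ}$ if $r\in R$, and is zero otherwise. Therefore
\[
b=(q-1)\int_R\chi_a(r)^{-1}\sum_{j=1}^{v(1-r)}(\p,r)^{jQ}\,dr\cdot e_\tau .
\]

For $r\in R$, the Steinberg relation $(1-r,r)=1$ gives $(\p,r)^{v(1-r)Q}=1$. The inner sum is thus a sum over complete periods. It equals $v(1-r)$ if $(\p,r)^Q=1$, that is if $r\in O^{\times m}$, and otherwise it vanishes. Now substitute $r=t^m$. This map is $m$ to one with Jacobian $|m|$, and $v(1-t^m)=\sum_{\zeta\in\mu_m}v(1-\zeta t)$. Each $\zeta$ contributes equally, so $b$ is $e_\tau$ times
\begin{align*}
(q-1)|m|\int_{O^\times}\chi_\a(t^m)^{-1}v(1-t)\,dt&=(q-1)|m|\sum_{j\geq1}\int_{1+\pp^j}\chi_\a(t^m)^{-1}dt\\
&=|m|q^{1-f_\a}.
\end{align*}

For the second assertion, \eqref{levi} and \eqref{image} give $E_\xi V=u_au_{1-a}e_\tau e_Ne_{\bar N}V$. By the first assertion, $u_au_{1-a}$ acts on this space by $\beta_\a$.
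\end{proof}

\begin{proposition}\label{dimension}
We have $\dim\rho_C=\dim\tau\prod_{\a>0}\beta_\a^{-1}$.
\end{proposition}

\begin{proof}
Give $\rho_C$ an invariant inner product. By Lemma \ref{beta}, if $\a$ is simple for $D$, then $e_{C,s_\a D}$ multiplies the squared norm of a $U_{C,D}$-fixed vector by $\beta_\a$. Follow a minimal gallery from $D$ to $-D$ and use \eqref{between}. We find that $f=e_{C,D}e_{C,-D}e_\tau$ has trace $\dim\tau\prod_{\a>0}\beta_\a$ on $\rho_C$. The probability Haar measure of $I_C$ is the product of those of its three factors, so the density of $f$ at the identity is $(\dim\tau)^2$. By Fourier inversion, this density is also $\dim\rho_C$ times the trace.
\end{proof}

\section{Principal series representations}

For $\xi=(C,D)$, consider the functor
\[
\FF_\xi(V)=\Hom_{\T_0}(\tau,E_\xi V)\cong\Hom_{I_C}(\rho_C,V).
\]
Let $H(\xi',\xi)$ be the space of elements of $E_{\xi'}\HH E_\xi$ that commute with $\T_0$. These are the natural transformations from $\FF_\xi$ to $\FF_{\xi'}$. In particular $H(\xi,\xi)$, with identity $E_\xi$, is the Hecke algebra $\HH(\G,\rho_C)$. We call an element of $H(\xi',\xi)$ invertible if it is an isomorphism of functors. For $\xi'=(C',D')$, let $L_w(\xi',\xi)$ be the subspace supported on $I_{C'}wI_C$, and write $L=L_1$. Then $H(\xi',\xi)=\bigoplus_{w\in W_e}L_w(\xi',\xi)$.

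\begin{proposition}\label{support}
The space $L_w(\xi',\xi)$ is zero for $w\notin W_\tau$. For $w\in W_\tau$ it is a line, equal to $L(\xi',w\xi)m_w$. If $D'=D$ and $U_{C,D}\subset U_{C',D}$, then $L(\xi',\xi)$ is spanned by $e_{C',D}E_\xi$.
\end{proposition}

\begin{proof}
By Mackey theory, $L_w(\xi',\xi)$ has the same dimension as the space of intertwiners, over $I_{wC}\cap I_{C'}$, from the lift of ${}^w\tau$ to $\rho_{C'}$. So we must show that for any $C$, $C'$ and $\tau'$, the space of intertwiners over $J=I_C\cap I_{C'}$ from the lift of $\tau'$ to $I_C$ into $\rho_{C'}$ has dimension $\delta_{\tau\tau'}$. By Lemma \ref{indep} we may choose any chamber. Take $D$ containing $x'-x$ for generic points $x\in C$ and $x'\in C'$. Then $U_{C,D}\subset U_{C',D}$, or equivalently $U_{C',-D}\subset U_{C,-D}$, and $J=U_{C,D}\T_0U_{C',-D}$.

The lift of $\tau'$ is a summand of $\Ind_{\T_0U_{C,-D}}^{I_C}\tau'$, whose restriction to $J$ is $\Ind_{\T_0U_{C',-D}}^J\tau'$. Similarly $\rho_{C'}|_J$ is a summand of $\Ind_{\T_0U_{C,D}}^J\tau$. By \eqref{onehom}, the dimension is at most $\delta_{\tau\tau'}$.

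For the lower bound, let $\xi'=(C',D)$ and $f=e_{C',D}e_{C,-D}e_\tau$. This measure is non-zero, as multiplication is injective on $U_D\times\T_0\times U_{-D}$. We have
\[
f=e_{C',D}(e_{C,D}e_{C,-D}e_\tau)=(e_{C',D}e_{C',-D}e_\tau)e_{C,-D}.
\]
By \eqref{image}, $e_{C',D}E_\xi V=fV\subset E_{\xi'}V$ for all $V$. So $e_{C',D}E_\xi$ is a non-zero element of $L(\xi',\xi)$. Finally, right multiplication by $m_w$ carries $L(\xi',w\xi)$ onto $L_w(\xi',\xi)$.
\end{proof}

When $C'=C$, the line $L(\xi',\xi)$ is spanned by an invertible element, because $\rho_C^{U_{C,D}}\cong\rho_C^{U_{C,D'}}$. Multiplication by this element preserves supports. In statements about these lines we therefore omit the chambers, and write $L_w(C',C)$.

\begin{proposition}\label{crossing}
Let $C$ and $C'$ be adjacent alcoves, separated by the wall of $a$. Then $L(C',C)$ is spanned by an invertible element. If the wall is not relevant, then $L(C,C')L(C',C)=L(C,C)$. If it is relevant, then $L_{s_a}(C,C)$ contains an element $T$ with $(T-q)(T+1)=0$.
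\end{proposition}

\begin{proof}
We may suppose that $a=\a+k$ is positive on $C$. Choose $D$ for which $\a$ is simple, and let $\xi=(C,D)$ and $\xi'=s_a\xi=(C',s_\a D)$. The groups $N$ and $\bar N$ of \eqref{levi} are the same for $\xi$ and $\xi'$, so they are normalised by $U_a$ and $U_{-a}$. By \eqref{image},
\[
E_\xi V=u_au_{1-a}e_\tau e_Ne_{\bar N}V,\qquad E_{\xi'}V=u_{-a}u_{1+a}e_\tau e_Ne_{\bar N}V.
\]
Since $u_a=u_{1+a}u_a$, we have $u_{-a}E_\xi V\subset E_{\xi'}V$. So the element $\kappa=E_{\xi'}E_\xi$ of $L(\xi',\xi)$ equals $u_{-a}E_\xi$. Write $u_{-a}=q^{-1}u_{1-a}+\int_{O^\times}x_{-a}(y)dy$. Then \eqref{bruhat} and Lemma \ref{beta} give
\begin{equation}\label{key}
\kappa^*\kappa=E_\xi u_{-a}E_\xi=q^{-1}\beta_\a E_\xi+E_\xi\Gamma_aE_\xi .
\end{equation}
If the wall is not relevant, the last term vanishes by Lemma \ref{gauss}. By symmetry $\kappa\kappa^*$ is also a non-zero scalar, and we are done.

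Suppose the wall is relevant. Then $\beta_\a=|n_\a|$, and $\Gamma_ae_\tau=cS$, where $c=(1-q^{-1})|n_\a|^{1/2}$ and $S$ is a multiple of $m_{s_a}$ with $S^*=S$ and $S^2=e_\tau$. Put $X=E_\xi SE_\xi\in L_{s_a}(\xi,\xi)$. Since $S$ interchanges $E_\xi$ and $E_{\xi'}$, we have $X=\kappa^*S=S\kappa$, and so $X^2=\kappa^*\kappa$. Now \eqref{key} reads
\[
X^2=q^{-1}|n_\a|+(1-q^{-1})|n_\a|^{1/2}X .
\]
Hence $T=q|n_\a|^{-1/2}X$ satisfies $T^2=q+(q-1)T$. In particular $X$ and $\kappa=SX$ are invertible.
\end{proof}

\begin{lemma}\label{gallery}
If a gallery $C_0,\dots,C_k$ crosses no relevant wall more than once, then $L(C_k,C_{k-1})\cdots L(C_1,C_0)=L(C_k,C_0)$. In particular, every line $L_w(C',C)$ with $w\in W_\tau$ is spanned by an invertible element.
\end{lemma}

\begin{proof}
By induction we need $L(C_k,C_{k-1})L(C_{k-1},C_0)=L(C_k,C_0)$. The product is non-zero, as the first factor is spanned by an invertible element. If the last wall crossed does not separate $C_0$ from $C_{k-1}$, the product is supported on $I_{C_k}I_{C_0}$, as required. Otherwise that wall has been crossed before, so it is not relevant. The case just treated gives $L(C_{k-1},C_k)L(C_k,C_0)=L(C_{k-1},C_0)$. Multiply by $L(C_k,C_{k-1})$ and apply Proposition \ref{crossing}.
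\end{proof}

The Bernstein decomposition and the theory of cuspidal support hold for $\G$ \cite[\S3, Theorem 3.9]{ks}. In particular, the representations all of whose irreducible subquotients occur in some $I(\chi)$, $\chi\in\X_\tau$, form a direct factor $\mathrm{Rep}_\tau(\G)$ of the category of representations of $\G$. An irreducible $V$ lies in this block if and only if its Jacquet module $V_{U_D}$ contains an $\M$-conjugate of $\tau$. Every principal series block has this form.

\begin{theorem}\label{type}
For every $V$ and every $\xi=(C,D)$, the projection $V\to V_{U_D}$ induces an isomorphism $E_\xi V\cong e_\tau V_{U_D}$. An irreducible representation contains $\rho_C$ if and only if it lies in $\mathrm{Rep}_\tau(\G)$. The functor $\FF_\xi$ is an equivalence from $\mathrm{Rep}_\tau(\G)$ to the category of $\HH(\G,\rho_C)$-modules.
\end{theorem}

\begin{proof}
Translate $C$ by multiples of a regular cocharacter in $D$. This gives alcoves $C_i$ such that the groups $U_{C_i,D}$ contain $U_{C,D}$ and increase to $U_D$, while the $U_{C_i,-D}$ decrease to the trivial group. By Proposition \ref{support} and Lemma \ref{gallery},
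\[
e_{C_i,D}\colon E_\xi V\longrightarrow E_{(C_i,D)}V
\]
is an isomorphism, and it does not change images in $V_{U_D}$. A vector with image zero is killed by $e_{C_i,D}$ for large $i$, which proves injectivity. An element of $e_\tau V_{U_D}$ is the image of some $y=e_\tau y$. For large $i$, this $y$ is fixed by $U_{C_i,-D}$, so $e_{C_i,D}y\in E_{(C_i,D)}V$ by \eqref{image}. This proves surjectivity.

For $g\in\M$, the module $V_{U_D}$ contains ${}^g\tau$ if and only if $V_{U_{g^{-1}D}}$ contains $\tau$. By the first assertion, this happens if and only if $V$ contains $\rho_C$, which is the second assertion. It follows that the compact induction of $\rho_C$ is a finitely generated projective generator of $\mathrm{Rep}_\tau(\G)$, which gives the third.
\end{proof}

\section{The Iwahori Hecke algebra}

Let $W_\tau^0$ be the group generated by the reflections in the relevant walls \eqref{walls}. Fix $\xi=(C,D)$, and let $\mathbf A$ be the component of the complement of the relevant walls that contains $C$. By \cite[V, \S3]{bourbaki}, $W_\tau^0$ is a Coxeter group on the reflections in the walls of $\mathbf A$, and acts simply transitively on the components. Thus $W_\tau=W^0_\tau\rtimes\Omega$, where $\Omega$ is the stabiliser of $\mathbf A$. By \eqref{walls}, $W^0_\tau$ is the affine Weyl group with translation lattice spanned by the $n_\a\a^\vee$, $\a\in\Phi_\tau$. Let $\ell(w)$ be the number of relevant walls separating $C$ from $wC$. Let $\HH(W_\tau^0,q)$ be the algebra generated by elements $T_s$, for the simple reflections $s$, subject to the braid relations and $(T_s-q)(T_s+1)=0$.

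\begin{theorem}\label{iwahori}
There is an isomorphism
\[
\HH(W^0_\tau,q)\rtimes\C[\Omega]_\tau\cong\HH(\G,\rho_C),
\]
where $m_\omega T_sm_\omega^{-1}=T_{\omega s\omega^{-1}}$. For $w\in W_\tau^0$ and $\omega\in\Omega$, the image of $T_wm_\omega$ spans the space of elements supported on $I_Cw\omega I_C$.
\end{theorem}

The following lemma is what identifies the cocycle.

\begin{lemma}\label{flat}
For pairs $\xi_1,\xi_2$ whose alcoves lie in $\mathbf A$, there are elements $j(\xi_2,\xi_1)\in L(\xi_2,\xi_1)$ such that $j(\xi_1,\xi_1)=E_{\xi_1}$,
\[
j(\xi_3,\xi_2)j(\xi_2,\xi_1)=j(\xi_3,\xi_1),\qquad m_\omega j(\xi_2,\xi_1)=j(\omega\xi_2,\omega\xi_1)m_\omega\quad(\omega\in\Omega).
\]
\end{lemma}

\begin{proof}
In this proof $C$ and $D$ vary. Join two pairs by an edge if they agree in one entry and their other entries are adjacent. The resulting graph is a product of two connected graphs. For an edge from $\xi_1$ to $\xi_2$, the element $E_{\xi_2}E_{\xi_1}$ is non-zero. If the chamber changes, this follows from Lemma \ref{lift} and \eqref{between} with $D''=-D$. If the alcove changes, then this element or its adjoint has the form $e_{C',D}E_{(C,D)}$ of Proposition \ref{support}.

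No relevant wall is crossed. So by Lemma \ref{gallery} a positive multiple $j(\xi_2,\xi_1)$ of this element satisfies $j^*j=E_{\xi_1}$, and its inverse is $j(\xi_1,\xi_2)$. These elements are equivariant for $\Omega$. It is enough to show that their product around any closed path is the identity. As this product is unitary, we may ignore positive scalars.

First fix $D$. Each edge induces a positive scalar on $e_\tau V_{U_D}$, since $e_{C',D}$ induces the identity. So the claim holds by Theorem \ref{type}.

Next fix $C$. We show by induction that the product along any path from $D$ to $D'$ is a positive multiple of $E_{(C,D')}E_{(C,D)}$. Extend the path to a chamber $D''$ adjacent to $D'$. If $D'$ lies on a minimal gallery from $D$ to $D''$, use \eqref{between}. If not, then $D''$ lies on a minimal gallery from $D$ to $D'$. In that case use \eqref{between} with these two chambers interchanged, and invert the last edge.

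It remains to see that the square defined by adjacent $C,C'$ and adjacent $D,D'$ commutes. Label the alcoves so that $U_{C',D}\subset U_{C,D}$. The root $\a$ whose subgroup in $I_C$ is not contained in $I_{C'}$ is then positive on $D$. The unique root that is positive on $D'$ but not on $D$ therefore differs from $\a$. Hence
\[
U_{C,D'}=(U_{C,D'}\cap U_{C',D'})(U_{C,D'}\cap U_{C,D}).
\]
It follows that
\[
e_{C',D'}e_{C',D}e_{C,D}=e_{C',D'}e_{C,D}=e_{C',D'}e_{C,D'}e_{C,D}.
\]
Multiplying by $e_{\rho_{C'}}$ on the left and by $e_{\rho_C}$ on the right shows that the square commutes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iwahori}]
Write $L_w=L_w(\xi,\xi)$. Proposition \ref{support} and Lemma \ref{gallery} give
\begin{equation}\label{add}
L_wL_{w'}=L(C,wC)L(wC,ww'C)m_wm_{w'}=L_{ww'}
\end{equation}
whenever $\ell(ww')=\ell(w)+\ell(w')$.

Let $s$ be a simple reflection of $W^0_\tau$, and choose an alcove $C_1\subset\mathbf A$ with a face in the wall of $s$. By Lemma \ref{gallery}, $L(C,C_1)L(C_1,C)$ consists of scalars and $L_s=L(C,C_1)L_s(C_1,C_1)L(C_1,C)$. So by Proposition \ref{crossing}, $L_s$ contains an element $T_s$ with $T_s^2=q+(q-1)T_s$. It is the only such element of the line, because $q\neq1$.

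If $s$ and $s'$ are simple, $sw=ws'$ and $\ell(sw)=\ell(w)+1$, then conjugation by a generator of $L_w$ carries $L_{s'}$ to $L_s$, by \eqref{add}. By uniqueness it carries $T_{s'}$ to $T_s$. Taking $w$ to be an alternating word in two simple reflections gives the braid relations. Taking $w=\omega\in\Omega$ shows that $T_\omega=j(\xi,\omega\xi)m_\omega$ conjugates $T_s$ to $T_{\omega s\omega^{-1}}$. By Lemma \ref{flat},
\[
T_\omega T_{\omega'}=j(\xi,\omega\omega'\xi)\,m_\omega m_{\omega'},
\]
so $m_\omega\mapsto T_\omega$ is a homomorphism on $\C[\Omega]_\tau$. We have now defined the required homomorphism. By \eqref{add} it sends $T_wm_\omega$ to a generator of $L_{w\omega}$, so it is bijective.
\end{proof}

\section{The Satake isomorphism}

\begin{definition}
We say that $\tau$ is unramified if $\Phi_\tau=\Phi$.
\end{definition}

\begin{proposition}\label{exist}
An unramified $\tau$ exists if and only if the subgroup $\Sigma$ generated by the $h_\a(t^{n_\a})$, for $\a$ simple and $t\in O^\times$, meets $\mu_n$ trivially. This holds if $n$ is prime to the order of the fundamental group of the derived group of $G$. It also holds if $p\nmid n$ and $\G$ splits over $G(O)$.
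\end{proposition}

\begin{proof}
Since $\Phi_\tau$ is stable under its own reflections, $\tau$ is unramified if and only if it is trivial on the compact central subgroup $\Sigma$ of $\T_0$. A genuine $\tau$ with this property exists if and only if $\Sigma\cap\mu_n=1$. The map $\prod h_\a\colon\prod O^{\times n_\a}\to\Sigma$ is a homomorphism. An element sent into $\mu_n$ lies in the kernel of $\prod\a^\vee$, which is killed by the order of the fundamental group. This gives the second assertion. If $p\nmid n$, a splitting over $G(O)$ is the canonical one on each $U_\a$, so its image contains $\Sigma$.
\end{proof}

Unramified representations also exist for every Brylinski--Deligne cover whose invariant $\eta$ is trivial modulo $n$-th powers. Indeed the distinguished characters of $Z$ constructed in \cite[\S\S6--7]{gg} are trivial on $\Sigma$. Some condition is necessary, as is shown by an example from \cite[\S1]{gg}. Let $\nu$ be a quadratic character of the centre of $GL_2(F)$ with $\nu(-1)=-1$. In the double cover $GL_2(F)/\ker\nu$ of $PGL_2(F)$, we have $n_\a=1$ and $1\neq h_\a(-1)\in\mu_2$.

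For the rest of this section $\tau$ is unramified. Choose integers $k_\a$ as in \eqref{walls}, and a point $x_0$ at which $\a+k_\a$ vanishes for every simple $\a$. All roots are integral at $x_0$, so it is a hyperspecial point. The reflections in these walls lie in $W_\tau$ and generate the stabiliser of $x_0$, so every wall through $x_0$ is relevant. Replacing $x_\a$ by $x_{\a-\a(x_0)}$, we may assume that $x_0=0$. This changes the $O$-structure of $G$ by an element of the adjoint torus. No change is needed for the distinguished pseudo-spherical representations of \cite{kt}. For simple $\a$ these are trivial on $h_\a(O^{\times n_\a})$ and $h_\a(R_n)$, and $R_{n_\a}=R_nO^{\times n_\a}$ by Lemma \ref{hilbert}.

The relevant walls are now those of the $\a+k$ with $n_\a\mid k$, which are the walls of $G'$. By Lemma \ref{lattice}, $W_\tau=\La\rtimes W$ is the extended affine Weyl group of $G'$. Let $D$ be the dominant chamber and $C\subset D$ the alcove with $0$ in its closure. We write $I=I_C$, $\rho=\rho_C$, $U=U_D$, $\FF=\FF_\xi$ and $H=\HH(\G,\rho)$. Let $K=\bigcup_{w\in W}IwI$ be the inverse image of $G(O)$, and let $I'$ be the standard Iwahori subgroup of $G'$.

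By Theorem \ref{type}, $\FF(V)=\Hom_{\T_0}(\tau,V_U)$. The action of $z\in Z$ on the normalised Jacquet module is a natural automorphism of this functor, and so defines an element $\theta_z\in H$. The map $z\mapsto\theta_z$ is a homomorphism. Suppose that the image $\la\in\La$ of $z$ is dominant. Then $U_{zC,D}\subset U_{C,D}$. Writing $\delta$ for the modulus character, Proposition \ref{support} gives
\begin{equation}\label{theta}
\theta_z=\delta(z)^{-1/2}e_{C,D}E_{z\xi}\,z\in L_\la .
\end{equation}

\begin{theorem}\label{shimura}
There is an isomorphism $H\cong\HH(G',I')$ under which $IwI$ corresponds to $I'wI'$ for $w\in\La\rtimes W$. Hence $\mathrm{Rep}_\tau(\G)$ is equivalent to the Iwahori block of $G'$.
\end{theorem}

\begin{proof}
By Theorem \ref{iwahori} and the Iwahori--Matsumoto presentation \cite{im}, it suffices to show that the cocycle of $\C[\Omega]_\tau$ is trivial. Sending each $T_s$ to $q$ defines a homomorphism $H\to\C[\Omega]_\tau$, which maps $L_{w\omega}$ onto $\C m_\omega$ for $w\in W^0_\tau$. The dominant elements of $\La$ generate the quotient $\Omega$ of $W_\tau$. So by \eqref{theta}, the images of the commuting elements $\theta_z$ generate $\C[\Omega]_\tau$. A commutative twisted group algebra over $\C$ has trivial cocycle, since $\C^\times$ is divisible.
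\end{proof}

We can now state the Satake isomorphism. We regard $\C[\La]$ as the ring of regular functions on $\Hom(\La,\C^\times)$.

\begin{theorem}[Satake isomorphism]\label{satake}
Let $\tau$ be unramified.
\begin{enumerate}
\item The representation $\rho$ has a unique extension $\sigma$ to $K$, and
\[
\dim\sigma=\dim\tau\prod_{\a>0}|n_\a|^{-1}.
\]
\item The double coset $K\p^\la K$ supports a one-dimensional subspace of $\HH(\G,\sigma)$ if $\la\in\La$, and supports no non-zero element otherwise.
\item For every $\chi\in\X_\tau$, the space $\Hom_K(\sigma,I(\chi))$ is one-dimensional.
\item There is a $W$-invariant $\chi_0\in\X_\tau$ with the following property. For $f\in\HH(\G,\sigma)$ and $t\in\Hom(\La,\C^\times)$, let $\mathcal Sf(t)$ be the scalar by which $f$ acts on $\Hom_K(\sigma,I(\chi_0t))$. Then $\mathcal S$ is an isomorphism of algebras
\[
\HH(\G,\sigma)\longrightarrow\C[\La]^W .
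\]
\end{enumerate}
\end{theorem}

\begin{proof}
The elements of $H$ supported on $K$ form the finite Hecke algebra $H_W$, with basis $T_w$, $w\in W$. Irreducible representations of $K$ containing $\rho$ exactly once correspond to characters $\varphi$ of $H_W$. The idempotent of $\varphi$ is
\[
c_\varphi^{-1}\sum_{w\in W}\varphi(T_w)q^{-\ell(w)}T_w,\qquad\text{where }\ c_\varphi=\sum_{w\in W}\varphi(T_w)^2q^{-\ell(w)}.
\]
It is a projector of rank $\dim\tau$ in the corresponding representation $\sigma_\varphi$, and kills all other irreducible representations of $K$. Likewise $T_1=E_\xi$ is a projector of rank $\dim\tau$ in $\rho$. Comparing densities at the identity gives $\dim\sigma_\varphi/\vol(K)=c_\varphi^{-1}\dim\rho/\vol(I)$. Since $\varphi(T_s)\in\{q,-1\}$, we have $c_\varphi\leq\sum q^{\ell(w)}=[K:I]$, with equality only when $\varphi(T_s)=q$ for all $s$. So exactly one $\sigma_\varphi$ has the dimension of $\rho$. With Proposition \ref{dimension}, this proves (1).

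Let $e$ be the idempotent for this character. Then $e\FF(V)=\Hom_K(\sigma,V)$ and $\HH(\G,\sigma)=eHe$. By Theorem \ref{shimura}, $eHe$ has a basis $eT_\la e$ indexed by the dominant $\la\in\La$. This proves (2).

We identify $H$ with $\HH(G',I')$ and recall the results of Bernstein \cite{hkp}. There is a homomorphism $\la\mapsto\Theta_\la$ from $\La$ to $H^\times$, with $\Theta_\la=q^{-\ell(\la)/2}T_\la$ for dominant $\la$. It identifies $\C[\La]$ with a subalgebra $A$, and multiplication $A\otimes H_W\to H$ is bijective. The centre of $H$ is $A^W$, and $f\mapsto fe$ is an isomorphism from $A^W$ onto $eHe$.

By \eqref{theta}, $\theta_z=\chi_0(z)\Theta_\la$ for some scalar $\chi_0(z)$, where $\la$ is the image of $z$. This holds first for dominant $\la$, and then for all $\la$ by multiplicativity. The function $\chi_0$ is a character, and taking $z\in Z\cap\T_0$ shows that $\chi_0\in\X_\tau$. For $V\in\mathrm{Rep}_\tau(\G)$, Frobenius reciprocity gives
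\[
\Hom_{\G}(V,I(\chi_0t))=\Hom_{Z\T_0}(\delta^{-1/2}V_U,\chi_0t\,\tau)=\Hom_A(\FF(V),t).
\]
By Theorem \ref{type}, $\FF(I(\chi_0t))$ is therefore the coinduced module $\Hom_A(H,t)$. Its image under $e$ is $\Hom_A(He,t)$. This is a line because $He$ is free of rank one over $A$, which proves (3). An element $f\in A^W$ acts on $\Hom_A(H,t)$ by $f(t)$. Hence $\mathcal S$ is the inverse of the isomorphism $A^W\to eHe$.

Finally we check that $\chi_0$ is $W$-invariant. As $A^W$ acts on $\FF(I(\chi_0))$ by evaluation at the $W$-fixed point $t=1$, the only weight of $A$ on this module is $1$. So the only weight of $Z$ is $\chi_0$. By the geometric lemma \cite[Theorem 5.2]{bz}, the normalised Jacquet module of $I(\chi_0)$ has composition factors $i({}^w\chi_0)$ for $w\in W$. Each contains $\tau$, because $W\subset W_\tau$. Hence ${}^w\chi_0=\chi_0$.
\end{proof}

Suppose that $p\nmid n$, that $\G$ splits over $G(O)$, and that $\tau$ is trivial on the lift of $T(O)$. Then $\sigma$ is the genuine character trivial on the lift of $G(O)$, and we recover the isomorphism of \cite[\S10]{mc}. In general, $\sigma$ comes as close to being trivial on the root subgroups as a genuine representation can.

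\begin{proposition}\label{level}
Let $k\geq1$. If some non-zero genuine representation of $K$ is trivial on $x_\a(\pp^k)$ for all $\a\in\Phi$, then so is $\sigma$.
\end{proposition}

\begin{proof}
Let $K'$ be the normal closure in $K$ of these subgroups. By hypothesis $K'\cap\mu_n=1$. The group $K'$ projects into the image of the $k$-th congruence subgroup of the simply connected cover of the derived group. So $K'=U'T'\bar U'$, where $U'$ and $\bar U'$ are generated by the $x_\a(\pp^k)$ for positive and negative $\a$ respectively, and $T'=K'\cap\T_0$ injects into the group generated by the $\a^\vee(1+\pp^k)$.

Let $1\neq r\in1+\pp^k$ and $u\in O^\times$. Apply \eqref{swap} with $y=(1-r)u$ and $s=-1/u$ to the element $x_\a(-s)x_{-\a}(y)x_\a(s)$ of $K'$. This shows that $(u,r)^{Q(\a)}h_\a(r^{-1})\in T'$. Varying $u$, we see that $1+\pp^k\subset R_{n_\a}$, and that $T'$ is generated by the $h_\a(1+\pp^k)$. As $\chi_\a=1$, the group $T'$ acts trivially on $\tau$. So the functions $\phi_y\in\rho$ from the proof of Lemma \ref{lift} are invariant under the normal subgroup $K'$. By irreducibility, $K'$ acts trivially on $\rho$, and hence on $\sigma$.
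\end{proof}

In \cite{kt}, depth is measured by the congruence subgroups contained in the projection of the kernel. Suppose that $G$ is semisimple and simply connected, so that $K'$ projects onto the $k$-th congruence subgroup. If the projection of the kernel of a representation contains this subgroup, then $x_\a(\pp^k)$ acts by a $T(O)$-invariant character. When $q>3$, such a character is trivial. So in this case Proposition \ref{level} shows that $\sigma$ has minimal depth.

\section{A block with a non-trivial cocycle}

We finish by showing that the twist in Theorem \ref{iwahori} cannot be removed, even for a simple and simply connected group.

\begin{theorem}\label{example}
Let $p$ be odd and let $F$ be a $p$-adic field containing $\mu_{p^2}$. Let $\G$ be the $p$-fold cover of $SL_{p^2}(F)$ with $Q(\a)=1$. There is a $\tau$ with $\Phi_\tau=\emptyset$ for which $\HH(\G,\rho_C)$ has no one-dimensional module. In particular its cocycle is non-trivial, and it is not isomorphic to any untwisted extended affine Hecke algebra.
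\end{theorem}

\begin{proof}
Index the coordinates by $c=(c_1,c_2)\in(\Z/p)^2$, and let $\bar c_k\in\{0,\dots,p-1\}$ represent $c_k$. The lattice $Y$ consists of the integer vectors with sum zero, and $B$ is the dot product. Let $n_1,n_2\in\M$ be lifts of the permutation matrices for which $(n_1tn_1^{-1})_c=t_{c+(1,0)}$ and $(n_2tn_2^{-1})_c=t_{c+(0,1)}$. These matrices have determinant 1 and commute, so $[n_1,n_2]\in\mu_p$.

By Lemma \ref{hilbert}, there are units $g_1,g_2$ with $(g_1,g_2)\neq1$. The character $(g_k,\cdot)$ of $O^\times$ is trivial on $\mu_p$, since $\mu_{p^2}\subset F$. So it equals $\psi_k^p$ for some character $\psi_k$ of $O^\times$. As $G$ is simply connected, we can choose $\tau_0$ with $\chi_\a=1$ for all simple $\a$. Then $\tau_0$ is stable under $W$. For $i,j\in\{1,2\}$, put
\[
\tau_{ij}=\tau_0\otimes\psi_{ij},\qquad\psi_{ij}(t)=\prod_c\psi_1(t_c)^{i\bar c_1}\psi_2(t_c)^{j\bar c_2}.
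\]
If $\a(t)=t_c/t_d$, then $h_\a(x^p)$ acts on $\tau_{ij}$ by $(g_1^{i(c_1-d_1)}g_2^{j(c_2-d_2)},x)$. This is non-trivial for $x=g_1$ or for $x=g_2$. So $\Phi_{\tau_{ij}}=\emptyset$, and by Theorem \ref{iwahori} the Hecke algebra is $\C[W_{\tau_{ij}}]_{\tau_{ij}}$. It suffices to show that one of the four $\tau_{ij}$ fails to extend to its stabiliser in $\M$.

Choose $y_k\in Y$ congruent modulo $p$ to the characteristic function of the set $\{c_k=0\}$; this is possible because the set has $p$ elements. Let $t_k=g_k^{y_k}\in\T_0$. As $B(y_1,y_2)\equiv1\pmod p$, we have $[t_1,t_2]=(g_1,g_2)$. For $t\in\T_0$, using $\det t=1$,
\[
\frac{\psi_{ij}(n_1tn_1^{-1})}{\psi_{ij}(t)}=\prod_{c_1=0}\psi_1(t_c)^{ip}=[t_1^i,t].
\]
The corresponding ratio for $n_2$ is $[t_2^j,t]$. Choose operators $J_k$ with $J_k\tau_0(t)J_k^{-1}=\tau_0(n_ktn_k^{-1})$, and put $X_k=\tau_0(t_k)$. Then $n_1$ and $n_2$ stabilise $\tau_{ij}$, with intertwining operators $J_1X_1^i$ and $J_2X_2^j$.

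Each of $J_1,X_1$ commutes with each of $J_2,X_2$ up to a scalar. For $J_1$ and $J_2$ this is Schur's lemma. For $J_1$ and $X_2$ it holds because $n_1$ fixes $y_2$ modulo $pY$, so that $[n_1,t_2]$ is central in $\T$. The case of $X_1$ and $J_2$ is the same. Hence
\[
b_{ij}=[J_1X_1^i,J_2X_2^j]=[J_1,J_2]\,[X_1,J_2]^i\,[J_1,X_2]^j\,(g_1,g_2)^{ij}.
\]
If $\tau_{ij}$ extends, then $n_1$ and $n_2$ act by scalar multiples of the two intertwining operators, so $b_{ij}=[n_1,n_2]$. This cannot hold for all four pairs $(i,j)$, because $b_{11}b_{22}/b_{12}b_{21}=(g_1,g_2)\neq1$.
\end{proof}

\end{document}
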